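# A necessary and sufficient condition for generating contraction semigroups in Wasserstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavagnari, Savaré and Sodini proved that maximal totally dissipative probability vector fields generate contraction semigroups in Wasserstein space. We prove a generation theorem under a weaker hypothesis, *network dissipativity*, which admits diffusion and is also necessary. A densely defined field on $\mathcal P_2(\mathbb R^d)$ generates a flow if and only if it is network dissipative. For maximal dissipative fields this holds over every separable Hilbert space. We deduce that every everywhere defined metrically dissipative field generates a unique flow, with no continuity or boundedness assumption. We also show that maximal metric dissipativity with dense domain is sufficient only in dimension one.

## 1. Introduction

### Setting

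Let $X$ be a separable Hilbert space and $\mathcal P=\mathcal P_2(X)$. Write $W=W_2$, $D=\frac12W^2$ and $m(\mu)=W(\mu,\delta_0)$. Fix $\lambda\in\mathbb R$.

For $\Phi\in\mathcal P_2(X\times X)$, with variables $(x,v)$, put
$$\Phi^h=(x+hv)_\#\Phi\quad(h\in\mathbb R),\qquad |\Phi|^2=\int|v|^2\,d\Phi .$$
A *field* is a nonempty set $F\subset\mathcal P_2(X\times X)$, with domain $\operatorname{dom}F=\{\Phi^0:\Phi\in F\}$. Define
$$[\Phi,\rho]=\frac{d}{dh}\Big|_{0+}D(\Phi^h,\rho),\qquad [\Phi,\Psi]=\frac{d}{dh}\Big|_{0+}D(\Phi^h,\Psi^h).$$
These are the pairings $[\cdot,\cdot]_r$ of [CSS1, §3]. They equal the minima of $\int\langle v,x-y\rangle$ and $\int\langle v-w,x-y\rangle$, respectively, over couplings whose $(x,y)$-marginal is optimal.

The field $F$ is (metrically) *$\lambda$-dissipative* if $[\Phi,\Psi]\le2\lambda D(\Phi^0,\Psi^0)$ for all $\Phi,\Psi\in F$. It is *totally $\lambda$-dissipative* if $\int\langle v-w,x-y\rangle\le\lambda\int|x-y|^2$ for every coupling of any two of its elements.

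A continuous curve $\mu:[0,\infty)\to\mathcal P$ is an *EVI curve* for $F$ if
$$D(\mu_t,\Psi^0)-D(\mu_s,\Psi^0)\le\int_s^t\big(2\lambda D(\mu_r,\Psi^0)-[\Psi,\mu_r]\big)\,dr\qquad(s<t,\ \Psi\in F).$$
A *$\lambda$-semigroup* on a set is a semigroup $(S_t)_{t\ge0}$ of $e^{\lambda t}$-Lipschitz self-maps, with $S_0=\mathrm{id}$ and continuous trajectories. A *$\lambda$-flow of $F$* is a $\lambda$-semigroup on $\overline{\operatorname{dom}F}$ whose trajectories are EVI curves for $F$.

Throughout, $C\subset\mathcal P$ is nonempty, closed and *totally convex*: if $C$ contains the laws of $Y$ and $Z$, it contains the law of $(1-t)Y+tZ$ for $0\le t\le1$. The main example is $C=\mathcal P$. A *field in $C$* is a field with domain contained in $C$.

### Previous results

In a Hilbert space, every maximal dissipative operator generates a contraction semigroup [Br]. In $\mathcal P$, beyond gradient flows [AGS], the following generation results are known.

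* Cavagnari, Savaré and Sodini [CSS1] treat $\lambda$-dissipative fields under boundedness assumptions that make the explicit Euler scheme stable.
* The same authors prove that a maximal totally $\lambda$-dissipative field has a unique $\lambda$-flow [CSS2, Theorems 4.2 and 4.4]. The closure of its domain is totally convex. They obtain such fields from metrically dissipative ones that are everywhere defined, single-valued, deterministic and demicontinuous, or that are defined on a core of discrete measures [CSS2, Theorems 7.2 and 8.3]. These flows send Dirac masses to Dirac masses, so diffusion is excluded. Long-time behaviour in the demicontinuous class is studied in [BDL].
* Conger, Hoffmann and Savaré [CHS] construct EVI flows for dissipative bifunctions on metric spaces, under an additional convexity hypothesis along barycentric interpolations.

All these conditions are sufficient ones. To my knowledge, no necessary and sufficient condition was known, nor was it known whether maximal metric dissipativity suffices.

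### New results

A *network* consists of a finite nonempty set $I$ of terminals, a finite set $A$ of free vertices, weights $c_{ab}\ge0$ on unordered pairs of distinct free vertices, and weights $k_{ia}\ge0$. For $\nu\in\mathcal P^I$ and $\rho\in\mathcal P^A$, set
$$E(\nu;\rho)=\sum_{\{a,b\}}c_{ab}D(\rho_a,\rho_b)+\sum_{i,a}k_{ia}D(\nu_i,\rho_a),\qquad \mathcal E(\nu)=\inf_\rho E(\nu;\rho).$$

**Definition.** A field $F$ is *network $\lambda$-dissipative* if, for every network and all $(\Phi_i)\in F^I$, the function $e(h)=\mathcal E\big((\Phi_i^h)_i\big)$ satisfies
$$e'(0+)\le2\lambda e(0).\tag{N}$$

The *segment* is the network with two terminals joined to one free vertex by edges of weight $2$. For it, $\mathcal E=D$, and (N) is exactly $\lambda$-dissipativity.

**Theorem 1 (generation).** *Let $F$ be a network $\lambda$-dissipative field in $C$. Assume one of the following.*

* **(M1)** *$F$ is maximal among $\lambda$-dissipative fields in $C$.*
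* **(M2)** *$\dim X<\infty$, and $F$ is maximal among network $\lambda$-dissipative fields in $C$.*

*Then exactly one EVI curve starts from each point of $\overline{\operatorname{dom}F}$, and these curves form a $\lambda$-flow. A trajectory starting in $\operatorname{dom}F$ is locally Lipschitz, and its Wasserstein velocity $v_t$ satisfies $(\mathrm{id},v_t)_\#\mu_t\in F$ for almost every $t$.*

**Theorem 2 (characterisation).**

(a) *Let $F$ be a field in $C$. If all trajectories of some $\lambda$-semigroup on $C$ are EVI curves for $F$, then $F$ is network $\lambda$-dissipative.*

(b) *If $\dim X<\infty$ and $\overline{\operatorname{dom}F}=C$, then $F$ has a $\lambda$-flow if and only if it is network $\lambda$-dissipative.*

(c) *For every $X$, taking the flow is a bijection between*

* *network $\lambda$-dissipative fields that satisfy* (M1) *and have domain dense in $C$, and*
* *$\lambda$-semigroups on $C$ whose trajectories are locally Lipschitz for a dense set of initial points.*

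Every totally $\lambda$-dissipative field is network $\lambda$-dissipative: apply (a) to the flow of a maximal totally $\lambda$-dissipative extension. By (c), the flows of Theorem 1 include all those of [CSS2]. They also include the heat semigroup, so the inclusion is strict.

The next theorem gives conditions under which metric dissipativity implies (N). Let $\mathcal S$ be the set of $\rho\in\mathcal P_2(\mathbb R^d)$ with positive density such that $\log\rho$ is semiconvex and $\nabla\log\rho\in L^2(\rho)$. It contains all Gaussian convolutions, so it is dense.

**Theorem 3 (criteria).** *Let $F$ be $\lambda$-dissipative, and assume one of the following.*

(a) *$\operatorname{dom}F=C$, with $X$ arbitrary.*

(b) *$C=\mathcal P_2(\mathbb R^d)$, and $\operatorname{dom}F$ contains every element of $C$ with bounded density.*

(c) *$C=\mathcal P_2(\mathbb R^d)$, and for each $r>0$ there is $M_r$ such that every $\rho\in\mathcal S$ with $m(\rho)\le r$ equals $\Phi^0$ for some $\Phi\in F$ satisfying*
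$$\int\langle v,\nabla\log\rho(x)\rangle\,d\Phi\le M_r\big(1+\|\nabla\log\rho\|_{L^2(\rho)}\big).$$

*Then $F$ has a unique maximal $\lambda$-dissipative extension in $C$, this extension is network $\lambda$-dissipative, and $F$ has exactly one $\lambda$-flow.*

Part (a) removes the boundedness, continuity, determinism and single-valuedness assumptions from the generation results for everywhere defined fields in [CSS1, CSS2].

The bound in (c) is one-sided, so it admits diffusion. For example, it covers $v[\rho]=-\nabla\log\rho+b[\rho]$, where $b$ is any $\lambda$-dissipative drift on $\mathcal S$ whose $L^2(\rho)$ norm is bounded on bounded sets. No continuity in $\rho$ is required.

**Theorem 4 (metric dissipativity alone).** *If $\dim X=1$, every $\lambda$-dissipative field is network $\lambda$-dissipative.*

*If $\dim X\ge2$ and $\lambda=0$, there are a densely defined, single-valued, deterministic, dissipative field $F$ and a nonempty open set $O\subset\mathcal P$ such that no EVI curve for $F$ starts in $O$. In particular, no maximal dissipative extension of $F$ has a flow.*

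Two questions remain open here. One is whether Theorem 2(b) holds for non-maximal fields in infinite dimension. The other is whether the density of Lipschitz trajectories in Theorem 2(c) is automatic, as it is in Hilbert spaces.

The separation argument in Section 3 follows Ball's duality method for Lipschitz extension [Ba]. The energies $E$ are discrete versions of the Dirichlet energy studied by Lavenant [La], who also used contractive flows to produce competitors. Section 5 uses a version of Minty's maximality trick and Bénilan's doubling of variables [Bé].

## 2. Preliminaries

**Convexity.** The function $D$ is jointly convex under mixtures of measures, since a mixture of couplings is a coupling of the mixtures.

**Semiconcavity.** By gluing, $D(\Phi^h,\rho)$ is the infimum of $\frac12\int|x+hv-y|^2$ over all couplings of $\Phi$ and $\rho$. An infimum of concave functions is concave. Hence
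$$h\mapsto D(\Phi^h,\rho)-\tfrac12h^2|\Phi|^2,\qquad (h_i)\mapsto\mathcal E\big((\Phi_i^{h_i})_i\big)-\tfrac12\sum_{i,a}k_{ia}h_i^2|\Phi_i|^2\tag{1}$$
are finite concave functions. We use three consequences.

First, $[\Phi,\cdot]$ is a supremum of continuous functions, so it is lower semicontinuous. Also $|[\Phi,\rho]|\le|\Phi|W(\Phi^0,\rho)$. By Fatou's lemma, locally uniform limits of EVI curves are EVI curves.

Second, the one-sided directional derivatives of $(h_i)\mapsto\mathcal E((\Phi_i^{h_i})_i)$ exist and are superadditive in the direction. For the segment, this gives
$$[\Phi,\Psi^0]+[\Psi,\Phi^0]\le[\Phi,\Psi].\tag{2}$$

Third, (N) is equivalent to
$$e(h)\le(1+2\lambda h)e(0)+Kh^2\quad\text{for all }h>0,\qquad K=\tfrac12\sum_{i,a}k_{ia}|\Phi_i|^2.\tag{3}$$
The value of $\mathcal E$ with weights $k_{ia}+\eta$ decreases to its original value as $\eta\downarrow0$. It therefore suffices to check (N) on *positive* networks, meaning those with all $k_{ia}>0$.

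**Weak convergence** (see [NS]). Fix an orthonormal basis, and let $\pi_n$ be the projection onto the span of its first $n$ vectors. Write $\sigma_j\rightharpoonup\sigma$ if $m(\sigma_j)$ is bounded and $\pi_{n\#}\sigma_j\to\pi_{n\#}\sigma$ narrowly for every $n$.

On each set $\{m\le r\}$ this defines a compact metrizable topology, by Prokhorov's theorem in $\mathbb R^{\mathbb N}$. The distance $W$ is jointly lower semicontinuous, being the supremum of the distances between projections. In particular, $E(\nu;\cdot)$ has a minimiser when the network is positive.

We say that $\sigma_j\rightharpoonup\sigma$ *with defect $\varepsilon\ge0$* if also $\frac12m(\sigma_j)^2\to\frac12m(\sigma)^2+\varepsilon$. In that case
$$D(\sigma_j,\nu)\to D(\sigma,\nu)+\varepsilon\qquad\text{for every }\nu\in\mathcal P.\tag{4}$$
To see this, we must show that the maximum of $\int\langle x,y\rangle$ over couplings of $\sigma_j$ and $\nu$ converges to the corresponding maximum for $\sigma$. Replacing $\nu$ by $\nu'$ changes it by at most $m(\sigma_j)W(\nu,\nu')$. So we may assume that $\nu$ has bounded support in $\pi_nX$. The maximum is then a $W_1$-Lipschitz function of $\pi_{n\#}\sigma_j$, which converges in $W_1$.

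**A retraction onto $C$.** In $L^2([0,1];X)$, the random variables with law in $C$ form a closed convex set. The metric projection onto it is law invariant, by [CSS2, Proposition 5.3 and Theorem 3.4] applied to the indicator function of $C$. It therefore induces a map $\Pi:\mathcal P\to C$ fixing $C$. The Hilbert space projection inequalities, applied to optimally coupled variables, show that $\Pi$ is $1$-Lipschitz and
$$D(\Pi\sigma,\sigma)+D(\Pi\sigma,\mu)\le D(\sigma,\mu)\qquad(\sigma\in\mathcal P,\ \mu\in C).\tag{5}$$

**Velocities.** Let $(\mu_t)$ be locally Lipschitz with Wasserstein velocity $v_t$, and put $V_t=(\mathrm{id},v_t)_\#\mu_t$. By [AGS, Proposition 8.4.6], almost every $t>0$ is *regular*, in the sense that
$$W(\mu_{t+r},V_t^r)=o(|r|)\qquad(r\to0).$$
For a field $G$ in $C$, define
$$G^\sharp=\big\{\Psi:\ \Psi^0\in C,\ \ [\Phi,\Psi^0]+[\Psi,\Phi^0]\le2\lambda D(\Phi^0,\Psi^0)\ \text{ for all }\Phi\in G\big\}.$$
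For fields in $C$, the inclusions $H\subset G^\sharp$ and $G\subset H^\sharp$ are equivalent. By (2), $G^\sharp$ contains every $\lambda$-dissipative extension of $G$ in $C$.

**Lemma 5.** *A locally Lipschitz curve in $C$ is an EVI curve for $G$ if and only if $V_t\in G^\sharp$ at every regular time.*

*Proof.* The locally Lipschitz function $t\mapsto D(\mu_t,\Phi^0)$ has right derivative $[V_t,\Phi^0]$ at regular times. Integration gives the "if" part. For the converse, divide the EVI on $[t,t+r]$ by $r$, let $r\downarrow0$, and use lower semicontinuity of $[\Phi,\cdot]$. ∎

## 3. Lipschitz Euler maps

The following maps replace the resolvent.

**Lemma 6.** *Let $F$ be network $\lambda$-dissipative, and let $h>0$ satisfy $\ell:=1+2\lambda h>0$. There is a map $T_h:\mathcal P\to\mathcal P$ such that, for all $\alpha,\beta\in\mathcal P$ and $\Phi\in F$,*
$$D(T_h\alpha,T_h\beta)\le\ell D(\alpha,\beta),\tag{6}$$
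$$D(T_h\alpha,\Phi^h)\le\ell D(\alpha,\Phi^0)+\tfrac12h^2|\Phi|^2.\tag{7}$$

*Proof.* Fix $\Phi_1\in F$. Condition (7) for $\Phi_1$ confines each $T_h\alpha$ to a weakly compact ball. All the constraints are closed in the product of these balls. By Tychonoff's theorem, it suffices to satisfy them for $\alpha,\beta$ in a finite set $A\subset\mathcal P$ and for finitely many $\Phi_1,\dots,\Phi_n\in F$.

For a candidate $\rho=(T_h\alpha)_{\alpha\in A}\in\mathcal P^A$, let $G(\rho)\in\mathbb R^N$ list the left sides minus the right sides of these constraints. Put
$$Z=\{z\in\mathbb R^N:\ z\ge G(\rho)\text{ componentwise for some }\rho\in\mathcal P^A\}.$$
The set $Z$ is convex, because $D$ is convex under mixtures. It is closed, because an upper bound on $G(\rho)$ bounds $\rho$, and $G$ is weakly lower semicontinuous.

Suppose $0\notin Z$. Then there is $w\in\mathbb R^N$ with $\inf_{z\in Z}w\cdot z>0$. Since $Z+[0,\infty)^N=Z$, we have $w\ge0$. Regard the entries of $w$ as the weights of a network with free vertices $A$ and terminals $1,\dots,n$. The inequality $\inf_\rho w\cdot G(\rho)>0$ then reads
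$$e(h)>\ell\,E\big((\Phi_i^0)_i;(\alpha)_{\alpha\in A}\big)+Kh^2\ge\ell\,e(0)+Kh^2.$$
This contradicts (3). ∎

## 4. Networks and loss of second moment

In finite dimension, (4) extends to all positive networks.

**Lemma 7.** *Let $X=\mathbb R^d$, and fix a positive network with terminals $0,1,\dots,n$. There is $\kappa\ge0$, depending only on the weights, such that*
$$\mathcal E(\sigma_j,\nu_1,\dots,\nu_n)\to\mathcal E(\sigma,\nu_1,\dots,\nu_n)+\kappa\varepsilon\tag{8}$$
*for all $\nu_1,\dots,\nu_n\in\mathcal P$, whenever $\sigma_j\rightharpoonup\sigma$ with defect $\varepsilon$.*

*Proof.* For real numbers $u_0$ and $(u_a)_{a\in A}$, put
$$Q(u)=\sum_{\{a,b\}}c_{ab}(u_a-u_b)^2+\sum_ak_{0a}(u_0-u_a)^2+\sum_{i\ge1,\,a}k_{ia}u_a^2.$$
Let $\kappa=\min\{Q(u):u_0=1\}$, so that $Q(u)\ge\kappa u_0^2$.

*Lower bound.* If $\alpha_j\rightharpoonup\alpha$ and $\beta_j\rightharpoonup\beta$ with defects $\varepsilon_\alpha$ and $\varepsilon_\beta$, then
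$$\liminf D(\alpha_j,\beta_j)\ge D(\alpha,\beta)+\big(\sqrt{\varepsilon_\alpha}-\sqrt{\varepsilon_\beta}\big)^2.\tag{9}$$
Indeed, along a subsequence, Skorokhod's theorem gives optimally coupled pairs $(Y_j,Z_j)$ converging to a pair $(Y,Z)$ almost surely, hence weakly in $L^2$. Thus $\|Y_j-Y\|^2\to2\varepsilon_\alpha$, $\|Z_j-Z\|^2\to2\varepsilon_\beta$, and
$$\|Y_j-Z_j\|^2=\|Y-Z\|^2+\|(Y_j-Y)-(Z_j-Z)\|^2+o(1).$$
The triangle inequality gives (9).

Minimisers $\rho^j$ for the terminal data $(\sigma_j,\nu_1,\dots,\nu_n)$ are bounded. Pass to a subsequence that realises the lower limit in (8), along which each $\rho_a^j$ converges weakly with some defect $\varepsilon_a$. Apply (9) to every edge. The defect terms add up to $Q(u)\ge\kappa\varepsilon$, where $u_0=\sqrt\varepsilon$ and $u_a=\sqrt{\varepsilon_a}$.

*Upper bound.* Choose $R_j\to\infty$ so slowly that $\int_{|x|\le R_j}|x|^2d\sigma_j\to m(\sigma)^2$. Splitting $\sigma_j$ at radius $R_j$ gives probability measures $\sigma_j',\sigma_j''$ with
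$$\sigma_j=(1-\theta_j)\sigma_j'+\theta_j\sigma_j'',\qquad\theta_j\to0,\quad W(\sigma_j',\sigma)\to0,\quad\theta_jm(\sigma_j'')^2\to2\varepsilon.$$
Let $\rho$ be a minimiser for $(\sigma,\nu_1,\dots,\nu_n)$, and let $u$ attain $\kappa$. Set
$$\rho_a^j=(1-\theta_j)\rho_a+\theta_j\,(x\mapsto u_ax)_\#\sigma_j''.$$
Convexity of $D$ gives
$$\begin{aligned}
D(\rho_a^j,\rho_b^j)&\le D(\rho_a,\rho_b)+(u_a-u_b)^2\varepsilon+o(1),\\
D(\sigma_j,\rho_a^j)&\le D(\sigma,\rho_a)+(1-u_a)^2\varepsilon+o(1),\\
D(\nu_i,\rho_a^j)&\le D(\nu_i,\rho_a)+\tfrac12\theta_j\big(m(\nu_i)+|u_a|m(\sigma_j'')\big)^2=D(\nu_i,\rho_a)+u_a^2\varepsilon+o(1).
\end{aligned}$$
Summing over the edges completes the proof. ∎

## 5. Proof of Theorem 1

Fix $\Phi_*\in F$, and put $\mu=\Phi_*^0$ and $L=|\Phi_*|$. For small $h>0$, define
$$\sigma_0=\mu,\qquad\tau_j=T_h\sigma_j,\qquad\sigma_{j+1}=\Pi\tau_j,\qquad\sigma^h(t)=\sigma_{\lfloor t/h\rfloor}.$$
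All $O(\cdot)$ estimates below are uniform for $jh$ in bounded intervals.

**Step 1: a weak limit.** By (7), $W(T_h\mu,\Phi_*^h)\le hL$, so $W(T_h\mu,\mu)\le2hL$. By (6),
$$W(\sigma_{j+1},\sigma_j)\le2hLe^{\lambda jh}.\tag{10}$$
Moreover,
$$W(\tau_j,\mu)\le\sqrt\ell\,W(\sigma_j,\mu)+2hL\le W(\sigma_{j+1},\mu)+O(h).$$
Hence (5) gives $D(\sigma_{j+1},\tau_j)=O(h)$, and therefore
$$W(\tau_j,\sigma_j)=O(\sqrt h).\tag{11}$$

By a diagonal argument at rational times and (10), there is a sequence $h\downarrow0$ along which, for every $t\ge0$,
$$\sigma^h(t)\rightharpoonup\mu_t\quad\text{with some defect }\varepsilon(t).$$
By (10) and lower semicontinuity, both $\mu_t$ and $\varepsilon(t)$ are locally Lipschitz, with $\mu_0=\mu$ and $\varepsilon(0)=0$.

Since $\sigma^h(t)\in C$, we have $D(\sigma^h(t),\Pi\mu_t)\le D(\sigma^h(t),\mu_t)$. By (4), it follows that $D(\mu_t,\Pi\mu_t)=0$. So $\mu_t\in C$.

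**Step 2: a differential inequality.** Take a network with terminals $0,\dots,n$ for which (8) holds. By (4), the segment always qualifies, with $\kappa=1$. By Lemma 7, every positive network qualifies if $\dim X<\infty$.

Fix $\Phi_1,\dots,\Phi_n\in F$, and set
$$f(\sigma,s)=\mathcal E(\sigma,\Phi_1^s,\dots,\Phi_n^s),\qquad K=\tfrac12\sum_{i\ge1,\,a}k_{ia}|\Phi_i|^2,$$
$$q_s(\sigma)=\frac{f(\sigma,s)-Ks^2-f(\sigma,0)}s\qquad(s>0).$$
By (1), $q_s$ is nonincreasing in $s$. By Minkowski's inequality, $\sqrt{f(\cdot,s)}$ is Lipschitz.

Applying $T_h$, respectively $\Pi$, to all the free vertices gives
$$f(T_h\sigma,h)\le\ell f(\sigma,0)+Kh^2,\qquad f(\Pi\sigma,0)\le f(\sigma,0).$$
Consequently, for $h\le s$,
$$f(\sigma_{j+1},0)\le f(\tau_j,0)\le\ell f(\sigma_j,0)-hq_h(\tau_j)\le\ell f(\sigma_j,0)-hq_s(\tau_j).$$

Sum over $j$ and let $h\downarrow0$ with $s$ fixed, using (8), (11) and dominated convergence. The defect cancels in $q_s$, because $\kappa$ depends only on the weights. With $u(t)=f(\mu_t,0)+\kappa\varepsilon(t)$, we obtain
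$$u(t)-u(t-r)\le\int_{t-r}^t\big(2\lambda u(p)-q_s(\mu_p)\big)\,dp\qquad(0<r<t).\tag{12}$$

Call $t$ *good* if it is regular and $\varepsilon$ is differentiable at $t$. Almost every time is good, and the set of good times does not depend on the network or on the $\Phi_i$. At a good time, put
$$\delta(t)=\varepsilon'(t)-2\lambda\varepsilon(t),\qquad g(r,s)=f(V_t^r,s).$$
Write $g'(z)$ for the one-sided derivative of $g$ at the origin in the direction $z\in\mathbb R^2$.

Divide (12) by $r$, let $r\downarrow0$, and then let $s\downarrow0$. This gives
$$-g'(-1,0)+\kappa\delta(t)\le2\lambda g(0,0)-g'(0,1).$$
By superadditivity, $g'(1,1)+g'(-1,0)\le g'(0,1)$. Hence
$$g'(1,1)\le2\lambda g(0,0)-\kappa\delta(t).\tag{13}$$
Apart from its last term, this is (N) for the terminal data $(V_t,\Phi_1,\dots,\Phi_n)$.

**Step 3: the defect vanishes.** Suppose $\delta(t)\ge0$ at a good time. We claim that $V_t\in F$.

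Under (M1), inequality (13) for the segment shows that $F\cup\{V_t\}$ is $\lambda$-dissipative. Under (M2), it shows that $F\cup\{V_t\}$ is network $\lambda$-dissipative: in a positive network, all terminals carrying $V_t$ can be merged into one by adding their weights. In both cases, maximality proves the claim.

We may now use (13) for the segment with $\Phi_1=V_t$. Then $g(r,r)=0$ for all $r$, so $\delta(t)\le0$.

It follows that $\varepsilon'\le2\lambda\varepsilon$ almost everywhere. By Gronwall's lemma, $\varepsilon\equiv0$. Every regular time is therefore good and has $\delta(t)=0$, so $V_t\in F\subset F^\sharp$ at every regular time. By Lemma 5, $(\mu_t)$ is an EVI curve. By continuity, it lies in $\overline{\operatorname{dom}F}$.

**Step 4: comparison.** Let $(\nu_s)$ be any EVI curve for $F$, and put $H(t,s)=D(\mu_t,\nu_s)$. This function is continuous and locally Lipschitz in $t$, with $\partial_tH=[V_t,\nu_s]$ almost everywhere. Testing the EVI for $\nu$ with $V_t\in F$ gives
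$$(\partial_t+\partial_s)H\le2\lambda H$$
in distributions on $(0,\infty)^2$. Mollifying and integrating along the diagonal, we obtain
$$W(\mu_t,\nu_t)\le e^{\lambda t}W(\mu_0,\nu_0).\tag{14}$$

Now approximate any point of $\overline{\operatorname{dom}F}$ by points of $\operatorname{dom}F$. By (14), the corresponding curves converge locally uniformly. Their limit is an EVI curve, and (14) shows that it is the only one from that point. Uniqueness gives the semigroup law, and (14) gives the Lipschitz bound. ∎

## 6. Proof of Theorem 2

**(a)** Take a positive network with terminal data $\Phi_i\in F$, and put $\nu_i=\Phi_i^0$. Let $\rho$ minimise $E(\nu;\cdot)$. After applying $\Pi$, we may assume $\rho\in C^A$.

By minimality, $E(\nu;(S_t\rho_a)_a)\ge e(0)$. Use the Lipschitz bound on edges between free vertices. Use the EVI and lower semicontinuity of $[\Phi_i,\cdot]$ on the other edges. This gives
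$$0\le\limsup_{t\downarrow0}\frac{E(\nu;(S_t\rho_a)_a)-e(0)}t\le2\lambda e(0)-\sum_{i,a}k_{ia}[\Phi_i,\rho_a].$$
On the other hand, $e(h)\le E((\Phi_i^h)_i;\rho)$, with equality at $h=0$. Therefore
$$e'(0+)\le\sum_{i,a}k_{ia}[\Phi_i,\rho_a]\le2\lambda e(0).$$

**(b)** Necessity is (a). For sufficiency, each instance of (N) involves only finitely many elements. So Zorn's lemma gives an extension of $F$ satisfying (M2). Its domain is dense in $C$, and its flow is a $\lambda$-flow of $F$.

**(c)** The map is well defined by Theorem 1. Let $S$ be a semigroup as in the statement, and let $G$ be the set of velocities $V_t$ of its locally Lipschitz trajectories at regular times. Then $\operatorname{dom}G$ is dense in $C$.

For two such trajectories, $D(\mu_{t+r},\nu_{s+r})\le e^{2\lambda r}D(\mu_t,\nu_s)$. Differentiating at $r=0$ shows that $G$ is $\lambda$-dissipative.

Put $F=G^\sharp\supset G$. Since $G\subset F^\sharp$, Lemma 5 shows that the locally Lipschitz trajectories are EVI curves for $F$. By density, so are all trajectories. By (a), $F$ is network $\lambda$-dissipative.

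Every $\lambda$-dissipative extension of $F$ in $C$ extends $G$, so it lies in $G^\sharp=F$. Thus $F$ satisfies (M1), and its flow is $S$.

If another field $F'$ in the stated class has flow $S$, Lemma 5 gives $G\subset(F')^\sharp$. Hence $F'\subset G^\sharp=F$, and $F'=F$ by maximality. ∎

## 7. Proof of Theorem 3

We use two known facts about the functional $B(\rho)=\sum_jw_jD(\rho,\beta_j)$ on $\mathcal P_2(\mathbb R^d)$, where the sum is finite and $w_j>0$.

* If some $\beta_j$ has bounded density, so does the minimiser of $B$ [AC, Theorem 5.1].
* For $\eta>0$, the minimiser $\rho$ of $B(\rho)+\eta\int\rho\log\rho$ has positive density with semiconvex logarithm. It satisfies
$$\sum_jw_j\big(x-t_j(x)\big)=-\eta\nabla\log\rho(x)\quad\text{a.e.},\tag{15}$$
where $t_j$ is the optimal map from $\rho$ to $\beta_j$ [CEK, Proposition 3.4].

**The field $F^\sharp$ is network $\lambda$-dissipative.** Take a positive network with terminal data $\Psi_i\in F^\sharp$, and put $\nu_i=\Psi_i^0$. Given $\Phi_a\in F$ for $a\in A$, put $\rho_a=\Phi_a^0$ and
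$$r_a=\sum_{b\ne a}c_{ab}[\Phi_a,\rho_b]+\sum_ik_{ia}[\Phi_a,\nu_i].$$
This is the right derivative of $E(\nu;\rho)$ when only $\rho_a$ moves, in the direction $\Phi_a$.

Sum the inequality defining $F^\sharp$ over all edges, using $F\subset F^\sharp$. We get
$$\sum_{i,a}k_{ia}[\Psi_i,\rho_a]+\sum_ar_a\le2\lambda E(\nu;\rho).$$
By (1), for $h>0$,
$$e(h)\le E\big((\Psi_i^h)_i;\rho\big)\le(1+2\lambda h)E(\nu;\rho)-h\sum_ar_a+Kh^2.$$
To prove (3), it therefore suffices to make choices along which $E(\nu;\rho)\to e(0)$ and $\liminf r_a\ge0$ for every $a$.

*Case (a).* Choose a minimiser $\rho\in C^A$ and any $\Phi_a\in F$ with $\Phi_a^0=\rho_a$. Then $r_a\ge0$ by minimality.

*Case (b).* Fix $\Theta\in F$ such that $\gamma=\Theta^0$ has bounded density. Let $\rho=\rho^\eta$ minimise
$$E(\nu;\rho)+\eta\sum_aD(\rho_a,\gamma).$$
As $\eta\downarrow0$, these minimisers stay bounded and $E(\nu;\rho^\eta)\to e(0)$. Fixing all free vertices but one and applying [AC], we see that each $\rho_a$ has bounded density. So we can choose $\Phi_a\in F$ with $\Phi_a^0=\rho_a$. Minimality and (2) give
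$$r_a\ge-\eta[\Phi_a,\gamma]\ge\eta\big([\Theta,\rho_a]-2\lambda D(\rho_a,\gamma)\big),$$
and the right side tends to $0$.

*Case (c).* Let $\rho=\rho^\eta$ minimise
$$E(\nu;\rho)+\eta\sum_a\int\rho_a\log\rho_a.$$
A minimiser exists, because the entropy is weakly lower semicontinuous on bounded sets and is bounded below by $-c_d-m(\rho_a)$. Compare with fixed configurations of finite entropy, which are dense. It follows that $\rho^\eta$ stays bounded and $E(\nu;\rho^\eta)\to e(0)$ as $\eta\downarrow0$.

Apply (15) at the vertex $a$, with its neighbours as the $\beta_j$. Denote the left side of (15) by $\zeta_a\in L^2(\rho_a)$, and put $w=\sum_jw_j$. In particular, $\rho_a\in\mathcal S$.

Replacing $\rho_a$ by $(\mathrm{id}-\zeta_a/w)_\#\rho_a$ lowers $E$ by at least $\|\zeta_a\|^2_{L^2(\rho_a)}/(2w)$, as one sees by expanding the squares. Hence
$$\eta^2\|\nabla\log\rho_a\|_{L^2(\rho_a)}^2=\|\zeta_a\|_{L^2(\rho_a)}^2\le2w\big(E(\nu;\rho^\eta)-e(0)\big)\to0.$$
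Choose $\Phi_a$ as in the hypothesis. Optimal plans from $\rho_a$ are unique and induced by maps. So, with $M$ independent of $\eta$,
$$r_a=\int\langle v,\zeta_a(x)\rangle\,d\Phi_a\ge-\eta M\big(1+\|\nabla\log\rho_a\|_{L^2(\rho_a)}\big),$$
and the right side tends to $0$.

**Existence.** The field $F^\sharp$ is now known to be $\lambda$-dissipative, and it contains every $\lambda$-dissipative extension of $F$ in $C$. It is therefore the unique maximal one. Its domain is dense in $C$. By Theorem 1 it has a $\lambda$-flow $S$, which is also a $\lambda$-flow of $F$.

**Uniqueness.** Let $S'$ be another $\lambda$-flow of $F$, and let $\Phi\in F$. Put $\omega(t)=\sup_{s\le t}W(S_s'\Phi^0,\Phi^0)$. The EVI gives
$$\tfrac12\omega(t)^2\le t\big(|\lambda|\omega(t)^2+|\Phi|\omega(t)\big),$$
so $\omega(t)=O(t)$. By the semigroup law and the Lipschitz bound, $t\mapsto S_t'\Phi^0$ is locally Lipschitz.

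By Lemma 5, its velocities at regular times lie in $F^\sharp\subset(F^\sharp)^\sharp$. By Lemma 5 again, it is an EVI curve for $F^\sharp$, so it equals $t\mapsto S_t\Phi^0$. By density, $S'=S$. ∎

## 8. Proof of Theorem 4

**Dimension one.** Quantile functions embed $\mathcal P_2(\mathbb R)$ isometrically as a convex subset of $L^2(0,1)$. Take a positive network with terminal quantile functions $Q_i$, and minimise its quadratic energy over all of $L^2(0,1)^A$.

Let $\Lambda$ be the graph Laplacian restricted to the free vertices. It is symmetric and positive definite. The minimiser is the harmonic extension $Q_a=\sum_ip_{ai}Q_i$, where $p=\Lambda^{-1}k^{\mathsf T}$. By the discrete maximum principle, $p_{ai}\ge0$ and $\sum_ip_{ai}=1$. So each $Q_a$ is a quantile function.

The matrix $w=k\Lambda^{-1}k^{\mathsf T}$ is symmetric with nonnegative entries. Summation by parts gives
$$\mathcal E(\nu)=\tfrac12\sum_{i,a}k_{ia}\langle Q_i,Q_i-Q_a\rangle=\sum_{i<j}w_{ij}D(\nu_i,\nu_j).$$
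Thus $\lambda$-dissipativity implies (N).

**An obstruction in dimension at least two.** Let $u_1,u_2,u_3$ be unit vectors with sum zero, and let $\xi$ be a symmetric random sign. Set
$$\Phi_j=\tfrac12\delta_{(0,\,-4u_j)}+\tfrac12\delta_{(2u_j,\,2u_j)}.$$
Then $\Phi_j^h$ is the law of $(s+r\xi)u_j$, where $s=1-h$ and $r=1+3h$. For $i\ne j$, we have $|u_i-u_j|^2=3$ and $|u_i+u_j|^2=1$. The optimal coupling therefore uses opposite signs, and
$$W^2(\Phi_i^h,\Phi_j^h)=3s^2+r^2=4+12h^2\qquad(h\ge0).$$
So $\{\Phi_1,\Phi_2,\Phi_3\}$ is dissipative.

For $\rho\in\mathcal P$, put
$$M(\rho)=\sum_{j=1}^3\max\mathbb E\big[\xi\langle u_j,Y\rangle\big],$$
where each maximum is over couplings of $\xi$ with $Y\sim\rho$. The three couplings can be glued along $Y$, and $|{\pm u_1}\pm u_2\pm u_3|\le2$ for all choices of signs. Hence $0\le M(\rho)\le2m(\rho)$.

Since $\sum_ju_j=0$, expanding the squares gives
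$$\sum_jD(\Phi_j^h,\rho)=\tfrac32\big(s^2+r^2+m(\rho)^2\big)-rM(\rho)\qquad(h\ge0).$$
Let $\mathcal V(\rho)=\sum_jD(\Phi_j^0,\rho)$. Evaluating and differentiating at $h=0$, we find
$$\mathcal V=3+\tfrac32m^2-M\ge\tfrac73+\tfrac38\big(M-\tfrac43\big)^2,\qquad\sum_j[\Phi_j,\rho]=6-3M(\rho).\tag{16}$$

The uniform measure on the six points $\pm\frac23u_j$ has $m=\frac23$. It also has $M=\frac43$, attained by taking $\xi=\operatorname{sign}\langle u_j,Y\rangle$ in the $j$th maximum. So $\mathcal V=\frac73$ there, and the open set
$$O=\big\{\mathcal V<\tfrac73+\tfrac1{24}\big\}$$
is nonempty. By (16), on $O$ we have $M<\frac53$, and hence $\sum_j[\Phi_j,\cdot]>1$.

Suppose an EVI curve for a field containing $\Phi_1,\Phi_2,\Phi_3$ starts in $O$. Adding the three inequalities gives $\mathcal V(\mu_t)\le\mathcal V(\mu_0)-t$ for as long as the curve stays in $O$. It therefore never leaves $O$, and $\mathcal V(\mu_{1/24})<\frac73$. This contradicts (16).

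**Making the domain dense.** Let $(O_n)$ be a countable base of nonempty open subsets of $\mathcal P$. Starting from $\{\Phi_1,\Phi_2,\Phi_3\}$, we add one element at each step, keeping all base points compactly supported.

At step $n$, choose a compactly supported $\nu'\in O_n$. Choose $R$ so that $\nu'$ and all previous base points are supported in $\{|x|\le R\}$, and fix $z$ with $|z|>R$. For small $\theta>0$,
$$\nu=(1-\theta)\nu'+\theta\delta_z\in O_n.$$
Let $\Psi$ have base point $\nu$, with velocity $-Lz$ at $z$ and velocity $0$ elsewhere. For every previous element $\Phi$,
$$[\Phi,\Psi]\le|\Phi|\,W(\Phi^0,\nu)-L\theta|z|(|z|-R).$$
For large $L$ these finitely many quantities are all negative, and we add $\Psi$.

The union of all these elements is a densely defined, single-valued, deterministic, dissipative field. Neither it nor any extension of it has an EVI curve starting in $O$. ∎
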